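\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Landau Damping in Counterflowing Bose and Fermi Superfluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the low-temperature Landau damping in a Bose-Fermi superfluid mixture whose components have a relative velocity $w$, without expanding in the Bose-Fermi coupling. Near the critical velocity $w_c$ we obtain asymptotically exact rates for the soft sound mode. They follow power laws, in contrast to the exponential suppression predicted for a mixture at rest. At the BCS side, the damping by fermionic quasiparticles grows as $kT^{5/2}/(w_c-w)^2$ and reaches a maximum proportional to $kT^{7/6}$, despite the pairing gap. At the BEC side, the rate grows as $kT^4/(w_c-w)^3$ and saturates at a value proportional to $kT$, while the critical velocity is lowered by a term proportional to $T^{3/2}$. The prefactors and crossover functions are expressed through zero-temperature quantities.
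\end{abstract}

\maketitle

\section{Introduction}

The lifetime of quasiparticles controls how a quantum fluid dissipates energy. In a Bose condensate, a phonon of momentum $k$ can split into two phonons, which gives the Beliaev rate $\gamma\propto k^5$ \cite{Beliaev}. It can also be absorbed by a thermal phonon, which gives the Landau rate $\gamma\propto kT^4$ \cite{HM}. The latter becomes linear in $T$ only when $T$ exceeds the chemical potential \cite{SK}. A recent systematic analysis is given in Ref.~\cite{DP}. For a Fermi superfluid, the low-temperature damping by phonons \cite{KCS} and by fermionic quasiparticles \cite{CSK} has been obtained from quantum hydrodynamics.

A mixture of two superfluids has an additional control parameter, their relative velocity $w$. The ENS group realized a Bose-Fermi superfluid mixture and observed that damping sets in at a critical value of $w$ \cite{ENS1,ENS2}. At zero temperature, the threshold \cite{Law,Castin,Abad,Haber}, the friction above it \cite{Chevy} and the quasiparticle lifetime \cite{ZZ,Liao} have been calculated. At finite temperature, general thermodynamic conditions for the stability of superflow are known \cite{AM,Gavassino}.

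Landau damping in this mixture was studied by Shen and Zheng \cite{SZ}, to second order in the Bose-Fermi coupling. They found exponential suppression at low temperature, caused by the pairing gap at the BCS side and by kinematics at the BEC side. They proposed that this explains why the observed threshold survives at finite temperature. Their thermal state, however, is that of a mixture at rest. Near the threshold, excitation energies vanish in the frame of the thermal cloud, and the two sound modes can be strongly mixed even at weak coupling. To our knowledge, the thermal damping has not been calculated in this regime.

In this paper we carry out that calculation, using the temperature and the distance to the threshold as small parameters. The interactions need not be weak. Neither suppression mechanism survives near the threshold. At the BCS side, momentum conservation forces the density of fermionic quasiparticles to follow a power of $T$, and the resulting rate is Eq.~\eqref{BCSlaw}. At the BEC side, Eq.~\eqref{BECmain} gives the Landau and Beliaev rates throughout the critical region. It yields a rate linear in $T$ at arbitrarily low temperature. The thermal shift of the critical velocity is given in Eq.~\eqref{shift}.

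Section II introduces the model and the soft mode. Section III treats velocities well below the threshold and makes contact with Ref.~\cite{SZ}. Sections IV and V treat the critical region at the BCS and BEC sides. Section VI collects the results and discusses experiments.

\section{The Model}

We consider a uniform, miscible, vortex-free mixture in three dimensions and set $\hbar=k_B=1$. At low energy it is described by the densities $n_i$ ($i=b,f$) and the conjugate phases $\theta_i$, with $\mathbf p_i=\nabla\theta_i=m_i\mathbf v_i$. Up to gradient terms, the energy density is \cite{Khal,AB}
\begin{equation}
e=\sum_i\frac{n_i\mathbf p_i^2}{2m_i}+U(n_b,n_f,w^2),
\end{equation}
where $\mathbf w=\mathbf v_f-\mathbf v_b$ points along $+z$. Here $U$ is the exact zero-temperature internal energy, and its dependence on $w$ includes the Andreev-Bashkin drag. We take this effective theory as the starting point. ``Asymptotically exact'' means that the omitted terms are of higher order in its low-energy expansion.

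The total momentum density is $\sum_i\bar n_i\bar{\mathbf p}_i+\mathbf P$, where bars denote spatial averages and $\mathbf P$ is carried by the excitations. Uniform forces on the two species change only $\bar{\mathbf p}_i$. A counterflow prepared from rest in this way therefore has
\begin{equation}
\mathbf P=0. \label{P0}
\end{equation}
We assume that the excitations are in equilibrium. We work in the normal frame, where they have Bose and Fermi distributions without drift. Equation \eqref{P0} fixes this frame.

Let $y=(\delta n_b,\delta n_f,\delta p_{bz},\delta p_{fz})$. The Lagrangian density of the fluctuations is
\begin{align}
\mathcal L={}&-\sum_i\delta n_i\partial_t\delta\theta_i-\tfrac12y^T\mathsf Hy
-\tfrac12\partial_zy^T\mathsf K\,\partial_zy\notag\\
&-\tfrac12\mathsf R_{ij}\nabla_\perp\delta\theta_i\cdot\nabla_\perp\delta\theta_j
-\tfrac16(y\cdot\partial)^3e+\cdots. \label{Lfull}
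\end{align}
Here $y\cdot\partial$ is the derivative along $y$ in the space of $(n_i,p_{iz})$. The matrix $\mathsf H$ is the Hessian of $e$ in that space, $\mathsf R_{ij}=\partial^2e/\partial p_{ix}\partial p_{jx}$, and $\mathsf K$ describes dispersion. Energy terms with a single gradient of $y$ are forbidden by the symmetry $(\mathbf r,t)\to(-\mathbf r,-t)$.

Equilibrium requires all excitation energies to be positive in the normal frame. A change of frame by a velocity $u\hat z$ lowers each energy by $uq_z$ and gives
\begin{equation}
\mathsf H\to\mathsf H-u\sigma,\qquad
\sigma=\begin{pmatrix}0&1_2\\1_2&0\end{pmatrix}.
\end{equation}
The admissible $u$ thus form an interval. We define $w_c$ as the relative velocity at which this interval shrinks to a point.

One end of the interval is set by the phonons that run against the boson flow. At $w_c$ their speed vanishes, so $\mathsf Hr=0$ for some vector $r$. We assume the generic situation in which this zero eigenvalue is simple, $\mathsf R$ is positive, and the soft branch is convex and has no other zero. Define $\beta=r^T\sigma r/2$.

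The Landau velocity of a Fermi superfluid is set either by pair breaking or by sound \cite{CKS}. Accordingly there are two cases, which we call the two sides:

(i) At the BCS side, fermionic quasiparticles set the other end of the interval, and $\beta>0$.

(ii) At the BEC side, phonons set both ends. Then $\beta=0$, since otherwise a small $u$ of suitable sign would make $\mathsf H-u\sigma$ positive again.

Near $w_c$ we write $y=r\phi_z+y'$, with $y'$ orthogonal to $r$. Subscripts on $\phi$ denote derivatives. Up to a total derivative, the first term of Eq.~\eqref{Lfull} is $-\frac12y^T\sigma\partial_t\partial_z^{-1}y$. The leading terms containing $y'$ are therefore $-\phi_tr^T\sigma y'-\frac12y'^T\mathsf Hy'$. Eliminating $y'$ gives
\begin{align}
\mathcal L={}&-\beta\phi_t\phi_z+\tfrac12N\phi_t^2-\tfrac12A\phi_z^2\notag\\
&-\tfrac12R(\nabla_\perp\phi)^2-\tfrac12B\phi_{zz}^2-\tfrac16C\phi_z^3, \label{Lsoft}
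\end{align}
with
\begin{gather}
N=r^T\sigma\mathsf H^{-1}\sigma r,\quad A=r^T\mathsf Hr,\quad R=\mathsf R_{ij}r_{p_i}r_{p_j},\notag\\
B=r^T\mathsf Kr,\qquad C=(r\cdot\partial)^3e. \label{coeff}
\end{gather}
The inverse acts on the complement of $r$. The small coefficient $A$ is evaluated in the actual state, and the others at $w_c$. We assume $C\ne0$. For $\beta>0$, Eq.~\eqref{Lsoft} reduces to the Kadomtsev-Petviashvili theory \cite{KP}. For $\beta=0$ it is of Boussinesq type, as is known for classical waves whose characteristic speeds coalesce \cite{BR}. We need the quantum and thermal fluctuations of these theories.

The coefficients are explicit for the usual model $U=g_bn_b^2/2+g_{bf}n_bn_f+U_f(n_f)$, where $n_f$ is the total fermion density. We take the gradient energy $\sum_im_i\lambda_i^2(\nabla n_i)^2/2n_i$. Here $\lambda_b=1/2m_b$, and $\lambda_f=1/4m_f$ in the molecular limit. Let $c_i$ be the sound speeds of the uncoupled fluids and $G_i=\partial\ln c_i/\partial\ln n_i$.

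The equation $\mathsf Hr=0$ gives $r_{n_i}=n_ia_i$ and $r_{p_i}=-m_iv_ia_i$, where
\begin{equation}
m_b(c_b^2-v_b^2)a_b=-g_{bf}n_fa_f, \label{null}
\end{equation}
together with the same equation for $b\leftrightarrow f$. A solution exists when
\begin{equation}
(c_b^2-v_b^2)(c_f^2-v_f^2)=\frac{g_{bf}^2n_bn_f}{m_bm_f}\equiv\eta^2c_b^2c_f^2. \label{det}
\end{equation}
Miscibility means $\eta<1$. With $W_i=m_in_ia_i^2$, Eq.~\eqref{coeff} becomes
\begin{gather}
\beta=-\sum_iW_iv_i,\quad R=\sum_iW_iv_i^2,\quad B=\sum_iW_i\lambda_i^2,\notag\\
C=\sum_iW_ia_i\left[(2G_i-1)c_i^2+3v_i^2\right]. \label{explicit}
\end{gather}
Also $A=-2\sum_iW_iv_i\delta v_i$, where $\delta v_i$ is the deviation from the critical value.

Throughout, $\gamma$ is the relaxation rate of the occupation number of a phonon $(\mathbf k,\omega)$, which is twice the amplitude damping rate. For a three-phonon matrix element $\mathcal M$, the golden rule reads
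\begin{align}
\gamma={}&2\pi\sum_{\mathbf q}|\mathcal M|^2(f_{\mathbf q}-f_{\mathbf q'})\,\delta(\omega+\omega_{\mathbf q}-\omega_{\mathbf q'})\notag\\
&+\pi\sum_{\mathbf q}|\mathcal M|^2(1+f_{-\mathbf q}+f_{\mathbf q'})\,\delta(\omega-\omega_{-\mathbf q}-\omega_{\mathbf q'}), \label{golden}
\end{align}
where $\mathbf q'=\mathbf q+\mathbf k$, $f_{\mathbf q}=f(\omega_{\mathbf q})$ and $f(E)=(e^{E/T}-1)^{-1}$. The first line is Landau damping and the second is Beliaev damping.

\section{Damping away from the Threshold}

Well below $w_c$ and for $\omega\ll T$, the standard collisionless theory of sound absorption applies \cite{Maris}. A wave of speed $c$ has a polarization $\xi$ satisfying $\sigma\mathsf H\xi=c\xi$ and $\xi^T\mathsf H\xi=1$, where the momenta in $y$ and $\mathsf H$ are now taken along $\mathbf k$. One quantum in a volume $V$ has amplitude $\sqrt{\omega/V}\,\xi$. It modulates the energy $\omega_{j\mathbf q}$ of a thermal phonon in branch $j$, so that
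\begin{align}
\gamma=2\pi\omega^2\sum_j\int&\frac{d^3q}{(2\pi)^3}(\xi\cdot\partial\,\omega_{j\mathbf q})^2[-f'(\omega_{j\mathbf q})]\notag\\
&\times\delta(\omega-\mathbf k\cdot\nabla_{\mathbf q}\omega_{j\mathbf q}). \label{general}
\end{align}

To compare with Ref.~\cite{SZ}, take $w=0$, small $g_{bf}$ and $c_b<c_f$. For a Bose phonon, $\xi_{n_b}^2=n_b/2m_bc_b^2$. It drives the Fermi superfluid according to
\begin{equation}
\frac{\delta n_f}{n_f}=\frac{\delta v_f}{c_b}=-\frac{g_{bf}\,\delta n_b}{m_f(c_f^2-c_b^2)}. \label{response}
\end{equation}
A Fermi phonon at an angle $\vartheta$ to $\mathbf k$ is shifted by $q(G_fc_f+c_b\cos\vartheta)\delta n_f/n_f$, and resonance requires $\cos\vartheta=c_b/c_f$. Using $\int_0^\infty E^4(-f')dE=4\pi^4T^4/15$, this channel contributes
\begin{equation}
\gamma=\frac{\pi^3g_{bf}^2n_b}{15m_bm_f^2c_f^8}\left(\frac{G_fc_f^2+c_b^2}{c_f^2-c_b^2}\right)^2kT^4. \label{rest}
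\end{equation}

This is the channel kept at the BEC side in Ref.~\cite{SZ}. Its exponential suppression occurs only for $T\ll c_fk$. The finite rate found there at $k=0$ disappears once the response \eqref{response} is included. Equation \eqref{rest} is the ordinary $kT^4$ law, and it serves as the reference for the critical behavior below.

\section{Damping at the BCS Side}

From now on $k$, $q$ and $q'=q+k$ denote $z$ components, with $k>0$. In this section we normalize $r$ by $\beta=1$ and write $A=2s$. The term $N\phi_t^2$ is subleading. The modes of Eq.~\eqref{Lsoft} have $q>0$, and
\begin{align}
\hat\phi&=\sum_{\mathbf q}\frac{\hat\alpha_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}+\mathrm{h.c.}}{\sqrt{2qV}},\notag\\
\omega_{\mathbf q}&=sq+\frac{Bq^3}{2}+\frac{Rq_\perp^2}{2q}. \label{KPmodes}
\end{align}
Thus $s$ is the speed of the soft sound in the normal frame. We calculate the damping of a phonon with $k_\perp=0$.

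The lowest fermionic quasiparticles have momentum $-p_0\hat z$, opposite to that of the soft phonons. Near this point their energy is
\begin{equation}
E^f_{\mathbf p}=\Delta_n+\frac{(p_z+p_0)^2}{2m_*}+\frac{p_\perp^2}{2m_\perp},
\end{equation}
where $\Delta_n$ is the gap in the normal frame. A small change of frame gives $s\to s-u$ and $\Delta_n\to\Delta_n+p_0u$. The invariant combination vanishes at $w_c$, so to first order
\begin{equation}
s+\Delta_n/p_0=\kappa(w_c-w), \label{window}
\end{equation}
with a zero-temperature constant $\kappa$.

Equation \eqref{P0} determines how the right side is shared between $s$ and $\Delta_n$. At fixed $q$ we have $d^2q_\perp=2\pi q\,d\omega_{\mathbf q}/R$. The soft phonons therefore carry the momentum density
\begin{align}
P_{\rm ph}&=\int\frac{d^3q}{(2\pi)^3}\,qf_{\mathbf q}=\frac{T^2}{4\pi^2RB}J(s/s_0),\notag\\
J(x)&=-\int_0^\infty dt\,t^2\ln\left(1-e^{-xt-t^3/2}\right), \label{J}
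\end{align}
where $s_0=(BT^2)^{1/3}$. Expanding the logarithm gives $J(0)=\pi^2/9$, and $J\simeq\pi^4/45x^3$ for $x\gg1$.

The remaining phonons carry a momentum of order $T^4$, which is negligible compared with $P_{\rm ph}$ for small $s$ and $T$. Only the fermions can balance $P_{\rm ph}$. Their density, summed over spin, must be
\begin{equation}
n_{\rm qp}=P_{\rm ph}/p_0. \label{nqp}
\end{equation}
This is at most of order $T^2$, so they are nondegenerate, with $n_{\rm qp}=2m_\perp m_*^{1/2}(T/2\pi)^{3/2}e^{-\Delta_n/T}$. It follows that $\Delta_n$ is only of order $T\ln(1/T)$. For $s\gtrsim s_0$ it can be dropped from Eq.~\eqref{window}, leaving $s=\kappa(w_c-w)$.

Physically, the soft phonons drag the thermal cloud along with the bosons, until the Doppler shift has almost closed the pairing gap.

A long wave couples to a quasiparticle by modulating its local energy \cite{Khal,CSK}. The shift is $D\phi_z$ with $D=r\cdot\partial\,\Delta_n$, so the squared matrix element is $D^2k/2V$. Absorption minus emission gives
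\begin{equation}
\gamma_f=\pi D^2k\,n_{\rm qp}(1-e^{-\omega/T})\left\langle\delta\Big(\omega-kv_z-\frac{k^2}{2m_*}\Big)\right\rangle.
\end{equation}
The average is over a Gaussian velocity $v_z$ of variance $T/m_*$. Hence
\begin{align}
\gamma_f={}&D^2n_{\rm qp}\sqrt{\frac{2\pi m_*}{T}}\sinh\frac{\omega}{2T}\notag\\
&\times\exp\left(-\frac{m_*\omega^2}{2Tk^2}-\frac{k^2}{8m_*T}\right). \label{gammaf}
\end{align}

For $k\ll\sqrt{m_*T}$ and $s_0\lesssim s\ll\sqrt{T/m_*}$, we have $\omega\simeq sk$ and the exponential tends to one. This range of $s$ widens relative to $s_0$ as $T\to0$. Inserting Eqs.~\eqref{J} and \eqref{nqp}, we obtain
\begin{equation}
\gamma_f=\frac{\sqrt{2\pi m_*}\,D^2}{8\pi^2RB^{2/3}p_0}\,kT^{7/6}\,xJ(x),\quad x=\frac{s}{s_0}. \label{BCSlaw}
\end{equation}
For $x\gg1$ this becomes
\begin{equation}
\gamma_f=\frac{\pi^2\sqrt{2\pi m_*}\,D^2}{360Rp_0\kappa^2}\,\frac{kT^{5/2}}{(w_c-w)^2}. \label{BCStail}
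\end{equation}
The function $xJ(x)$ vanishes at both small and large $x$. The rate therefore has a maximum proportional to $kT^{7/6}$, located at $w_c-w\propto T^{2/3}$. The activation factor $e^{-\Delta/T}$ of the mixture at rest has disappeared.

We next evaluate the three-phonon channel. Equations \eqref{Lsoft} and \eqref{KPmodes} give $|\mathcal M|^2=C^2k|qq'|/8V$. Absorption corresponds to $q>0$ and decay to $-k<q<0$. In both cases the argument of the delta function in Eq.~\eqref{golden} is
\begin{equation}
\frac{Rkq_\perp^2}{2qq'}-\frac32Bkqq'.
\end{equation}
It vanishes at $Rq_\perp^2=3Bq^2q'^2$, and the integral of $2\pi\delta$ over $d^2q_\perp/(2\pi)^2$ equals $|qq'|/Rk$. Using $1+f(-E)=-f(E)$, the two processes combine into
\begin{align}
\gamma_{\rm ph}&=\frac{C^2}{32\pi R}\int_{-\infty}^\infty dq\,q^2q'^2\,|f(E_q)-f(E_q+\omega)|,\notag\\
E_q&=sq+\tfrac12Bq(q^2+3q'^2). \label{BCSph}
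\end{align}
The region $q<-k$ duplicates $q>0$ under $q\to-q'$, which supplies the factor of two in the Landau term.

For small $k$, Eq.~\eqref{BCSph} reduces to
\begin{equation}
\gamma_{\rm ph}=\frac{C^2sk}{16\pi R}\int_0^\infty dq\,q^4[-f'(sq+2Bq^3)].
\end{equation}
This equals $\pi^3C^2kT^4/60Rs^4$ for $s\gg s_0$, and is proportional to $kT^{4/3}$ at fixed $s/s_0$. The total rate is $\gamma_f+\gamma_{\rm ph}$. Since $T^{7/6}\gg T^{4/3}$, the fermions dominate the maximum as $T\to0$.

For weak $g_{bf}$, let $v_L$ be the pair-breaking velocity. Then $s=c_b+v_b$ and $\Delta_n=p_0(v_L-v_f)$, so $\kappa=1$. Equations \eqref{null} and \eqref{explicit} give
\begin{gather}
R=c_b,\quad B=\frac{1}{4m_b^2c_b},\quad C^2=\frac{9c_b}{m_bn_b},\notag\\
D^2=\frac{g_{bf}^2n_bp_0^2}{m_bc_bm_f^2(c_f^2-v_L^2)^2}\left[\frac{\partial(n_fv_L)}{\partial n_f}\right]^2.
\end{gather}
As a check, setting $s=c_b$ in Eq.~\eqref{BCSph} describes collinear processes in a condensate at rest. It gives $3k^5/320\pi m_bn_b$ at $T=0$ and $3\pi^3kT^4/20m_bn_bc_b^4$ for $\omega\ll T$. These are twice the known amplitude rates \cite{Beliaev,HM,DP}, as required.

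Finally we estimate the omitted terms. Under the scaling $q\propto\epsilon$, $q_\perp,s\propto\epsilon^2$ and $\omega_{\mathbf q},T\propto\epsilon^3$, the quadratic action fixes $\phi\propto\epsilon^2$. The cubic action is then of order $\epsilon$. Additional phonon loops and the omitted gradient terms are of relative order $\epsilon^2\propto T^{2/3}$. The fermions shift $s$ by about $D^2n_{\rm qp}/T=O(T)$, which is small compared with $s_0$.

The golden rule also requires collisionless thermal excitations. Recoil restricts the phonons absorbed by a fermion to $q\lesssim\sqrt{m_*T}$, so its width is of order $D^2(m_*T)^{3/2}/R$. This must be small compared with $k\sqrt{T/m_*}$. A thermal phonon has a width of order $\epsilon^5$, which must be small compared with $k\epsilon^2$. Both conditions hold for $k\gg T$ in microscopic units. This is compatible with $k\ll\sqrt{m_*T}$.

\section{Damping at the BEC Side}

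Here $\beta=0$. We normalize $r$ by $N=1$ and write
\begin{equation}
A=s^2=2\nu(w_c-w),\quad B=\lambda^2,\quad \ell=\frac{C^2}{R\lambda^3}.
\end{equation}
These relations define a velocity $\nu$ and a length $\ell$. The soft phonons now propagate in both directions, with
\begin{align}
\hat\phi&=\sum_{\mathbf q}\frac{\hat\alpha_{\mathbf q}e^{i\mathbf q\cdot\mathbf r}+\mathrm{h.c.}}{\sqrt{2\omega_{\mathbf q}V}},\notag\\
\omega_{\mathbf q}^2&=Rq_\perp^2+M_q^2,\quad M_q=|q|\sqrt{s^2+\lambda^2q^2}. \label{Bmodes}
\end{align}
The momentum of a drifting distribution $f(\omega_{\mathbf q}-uq)$ is odd and increasing in $u$. Equation \eqref{P0} therefore selects the frame in which the spectrum has this symmetric form.

We first give $\nu$ and $\ell$ for the explicit model of Sec.~II. Equation \eqref{null} implies that $W_i(c_i^2-v_i^2)$ is the same for both species. Together with $\beta=0$, this gives
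\begin{equation}
\frac{c_b^2-v_b^2}{|v_b|}=\frac{c_f^2-v_f^2}{v_f}\equiv d.
\end{equation}
This condition and Eq.~\eqref{det} fix $w_c=v_f+|v_b|$, the known threshold of dynamical instability \cite{Law,Abad}.

To find $N$, solve $\mathsf Hr'=\sigma r$ with $r'_{n_f}=0$. The result is $r'_{n_b}=-2n_ba_bv_b/(c_b^2-v_b^2)$, and $N=r^T\sigma r'=W_b+W_f+4W_b|v_b|/d$. Setting $N=1$ gives
\begin{equation}
W_i=\frac{\nu}{|v_i|},\qquad\frac1\nu=\frac1{|v_b|}+\frac1{v_f}+\frac4d.
\end{equation}
Equation \eqref{explicit} then determines $\ell$ for any $0<\eta<1$. For $\eta\ll1$ one has $d\simeq\eta\sqrt{c_bc_f}$, and
\begin{align}
\ell\simeq{}&\frac{2\sqrt\eta\,(c_bc_f)^{1/4}}{(c_b+c_f)(\lambda_b^2/c_b+\lambda_f^2/c_f)^{3/2}}\notag\\
&\times\left[\frac32\sqrt{\frac{c_b}{m_bn_b}}\pm(1+G_f)\sqrt{\frac{c_f}{m_fn_f}}\right]^2. \label{ell}
\end{align}
The upper sign applies for $g_{bf}<0$. In the molecular limit the gradient energy is positive, so the spectrum first softens at zero momentum, as assumed in Sec.~II.

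We now evaluate the golden rule, with
\begin{equation}
|\mathcal M|^2=\frac{C^2k^2q^2q'^2}{8V\omega\,\omega_{\mathbf q}\omega_{\mathbf q'}}.
\end{equation}
The key observation is that Eq.~\eqref{Lsoft} with $\beta=0$ is Lorentz invariant in $t$ and the two transverse coordinates, with $\sqrt R$ as the speed of light. Each $q$ labels a particle of rest energy $M_q$. Since $M_q/|q|$ increases with $|q|$, the absorption condition $M_{q'}>M_q+M_k$ holds precisely for $q>0$. The decay condition $M_k>M_q+M_{q'}$ holds precisely for $-k<q<0$.

The transverse phase space is Lorentz invariant, so we can evaluate it at $k_\perp=0$. For either process the argument of the delta function then has slope $Rq_\perp M_k/\omega_{\mathbf q}\omega_{\mathbf q'}$ in absolute value. Thus
\begin{equation}
\int\frac{d^2q_\perp}{(2\pi)^2}\frac{2\pi\,\delta(\omega\pm\omega_{\mathbf q}-\omega_{\mathbf q'})}{4\omega_{\mathbf q}\omega_{\mathbf q'}}=\frac1{4RM_k}.
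\end{equation}
In the same frame, the energy of the partner phonon is
\begin{align}
E_q&=\frac{M_{q'}^2-M_q^2-M_k^2}{2M_k}\notag\\
&=\frac{q}{c_k}\left[s^2+\lambda^2(2q^2+3qk+2k^2)\right], \label{Eq}
\end{align}
where $c_k=\sqrt{s^2+\lambda^2k^2}$. A negative $E_q$ describes emission. Boosting back to the normal frame gives
\begin{equation}
E=\frac{\omega E_q+k_\perp\sqrt{R(E_q^2-M_q^2)}\cos\psi}{M_k},
\end{equation}
with a uniformly distributed angle $\psi$. Combining the two processes as in Sec.~IV, we find
\begin{align}
\gamma(\mathbf k)={}&\frac{\ell\lambda^3k^2}{32\pi\,\omega M_k}\int_{-\infty}^\infty dq\,q^2q'^2\notag\\
&\times\int_0^{2\pi}\frac{d\psi}{2\pi}\,|f(E)-f(E+\omega)|. \label{BECmain}
\end{align}

This formula holds for arbitrary ratios of $\lambda k^2$, $\sqrt Rk_\perp$, $s^2/\lambda$ and $T$. The mixture enters only through these scales and the prefactor $\ell$, so the crossover function is universal. We discuss its limits for $k_\perp=0$, where $\omega=c_kk$ and $E=E_q$.

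At $T=0$ only $-k<q<0$ contributes, and
\begin{equation}
\gamma=\frac{\ell\lambda^3k^5}{960\pi(s^2+\lambda^2k^2)}.
\end{equation}
The Beliaev law therefore changes from $k^5$ to $k^3$ at the threshold.

At fixed $k$ and $T\to0$, the Landau part comes from small $q$. There $E_q\simeq v_gq$, with $v_g=d\omega/dk$, and this part equals $\zeta(3)\ell\lambda^3k^2T^3/8\pi c_k^2v_g^3$. The same power of $T$ occurs in a single condensate \cite{DP}. There is no lower bound on the energy of the thermal partner, and hence no exponential suppression.

For $\omega\ll T\ll s^2/\lambda$ we can set $E_q=sq$, which gives
\begin{equation}
\gamma=\frac{\pi^3\ell\lambda^3}{480\nu^3}\,\frac{kT^4}{(w_c-w)^3}. \label{BECtail}
\end{equation}

This growth stops when $T\gg c_k^2/\lambda$. The integral is then dominated by modes with $f(E)\simeq T/E$. Put $x=q/k+1/2$ and $h=1+s^2/\lambda^2k^2$. Equation \eqref{Eq} gives
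\begin{align}
c_kE_q&=\lambda^2k^2q\,(2x^2+x+h),\notag\\
c_k(E_q+\omega)&=\lambda^2k^2q'(2x^2-x+h).
\end{align}
Inserting these into Eq.~\eqref{BECmain}, we obtain
\begin{align}
\gamma&=\frac{\Phi(h)}{16\pi}\,\ell\,kT, \label{linear}\\
\Phi(h)&=\sqrt h\int_0^\infty\frac{|x^2-\frac14|\,dx}{(2x^2+h)^2-x^2}.\notag
\end{align}
To do the integral, write
\begin{equation}
x^2-\frac14=\frac{2h-1}{8h}(2x^2+h)+\frac{2h+1}{8h}(2x^2-h).
\end{equation}
The substitutions $t=2x-h/x$ and $t=2x+h/x$ turn the two terms into integrals of $(t^2+8h-1)^{-1}$ and $(t^2-1)^{-1}$. Splitting the range at $x=1/2$ gives
\begin{align}
\Phi(h)={}&\frac{2h+1}{8\sqrt h}\ln\left(1+\frac1h\right)\notag\\
&+\frac{2h-1}{4\sqrt{h(8h-1)}}\arctan\frac{2h-1}{\sqrt{8h-1}}.
\end{align}

The limiting values are $\Phi(1)\approx0.294$ and $\Phi(\infty)=\pi/(8\sqrt2)\approx0.278$. The rate thus reaches a plateau that is linear in both $k$ and $T$. It resembles the high-temperature law of a single condensate \cite{SK}, but the role of the chemical potential is played by $s^2/\lambda$, which vanishes at $w_c$. By Eq.~\eqref{ell}, the plateau is proportional to $|g_{bf}|^{1/2}$ at weak coupling. It cannot be obtained at any finite order in $g_{bf}$.

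The same thermal phonons shift the threshold. A slowly varying static $\phi_z$ changes $s^2$ into $s^2+C\phi_z$ for these phonons. Their free energy density is
\begin{equation}
F=\frac{T}{4\pi^2R}\int_{-\infty}^\infty dq\int_{M_q}^\infty dE\,E\ln(1-e^{-E/T}).
\end{equation}
Expanding to second order in $\phi_z$ gives the renormalized stiffness
\begin{align}
s_T^2&=s^2+C^2\frac{\partial^2F}{\partial(s^2)^2}
=s^2-\frac{\ell\lambda^3}{8\pi^2}\int_0^\infty dq\,\frac{q^4f(M_q)}{M_q}\notag\\
&=s^2-\frac{\zeta(3/2)}{32\pi^{3/2}}\ell\sqrt\lambda\,T^{3/2}+O(\ell Ts), \label{sT}
\end{align}
where the last line holds for $s^2\ll\lambda T$. The counterflow loses its local stability when $s_T$ vanishes. To leading order this happens at
\begin{equation}
w_c(T)=w_c-\frac{\zeta(3/2)}{64\pi^{3/2}}\frac{\ell\sqrt\lambda}{\nu}\,T^{3/2}. \label{shift}
\end{equation}
The shift is negative, and it is much larger than the ordinary $T^4$ corrections. The mechanism is analogous to the thermal shift of a quantum critical point by an irrelevant interaction \cite{Millis}.

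It remains to check the expansion. Scale $k,q,s\propto\epsilon$ and $q_\perp,\omega,T\propto\epsilon^2$. The spacetime volume scales as $\epsilon^{-7}$, so $\phi\propto\epsilon^{3/2}$ and the cubic action is of order $\epsilon^{1/2}$. The eliminated field $y'\propto\phi_t$ is smaller than $\phi_z$ by a factor $\epsilon$. The omitted quadratic, cubic and quartic terms are then of order $\epsilon$, $\epsilon^{3/2}$ and $\epsilon^3$. Ultraviolet parts of loops are already contained in the zero-temperature coefficients. Equation \eqref{BECmain} therefore has relative corrections of order $\epsilon\propto T^{1/2}$, up to logarithms, at any fixed coupling.

For modes with energy far below $T$, the occupation factors enhance the loops. A partner with $q\gtrsim s/\lambda$ has a width of order $\ell Tq$ and a detuning of order $\lambda kq$. The plateau \eqref{linear} thus holds for
\begin{equation}
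\ell T/\lambda\ll k\ll\sqrt{T/\lambda},
\end{equation}
which is a wide range at low temperature.

The $T^{3/2}$ term in Eq.~\eqref{sT} comes from $q\sim\sqrt{T/\lambda}$, and is a constant for longer waves. When it is comparable to $s^2$, it is resummed by replacing $s$ with $s_T$ in their spectrum. The remaining static expansion parameter is $\ell T/s_T$. Perturbation theory therefore fails only in a velocity range of order $T^2$ around $w_c(T)$, up to logarithms. We do not describe that range, but it is narrower than the shift \eqref{shift}.

\section{Summary}

We have obtained the low-temperature damping of sound in a Bose-Fermi superfluid mixture near its critical velocity, without assuming weak coupling. At the BCS side, the momentum of the soft phonons must be balanced by fermionic quasiparticles. Their activation factor is replaced by a power law, and the damping has a maximum proportional to $kT^{7/6}$. At the BEC side, the two sounds combine into one soft branch with no kinematic threshold. Its damping crosses over from $kT^4/(w_c-w)^3$ to a plateau proportional to $kT$, and the critical velocity decreases as $T^{3/2}$.

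These results modify the interpretation of the ENS experiment proposed in Ref.~\cite{SZ}. Landau damping is not exponentially small near the threshold. The threshold nevertheless remains well defined at low temperature, because the damping reaches its largest values only in a narrow velocity range. The width of this range scales as $T^{2/3}$ at the BCS side and as $T$ at the BEC side.

Delehaye \textit{et al.} \cite{ENS2} measured a reduced critical velocity at the BEC side and suggested heating as a possible cause. Equation \eqref{shift} has the same sign, but we do not claim a quantitative explanation. Their clouds were trapped and had $\eta\approx0.15$, while our expansion at small $\eta$ needs $\lambda_i^2q^2\ll\eta c_i^2$. For comparable species this means $T\ll\eta^{3/2}m_bc_b^2$. At the BCS side, our results also require the flow to last long enough for the quasiparticle number to equilibrate. A direct test would be to measure the linewidth of the soft sound as a function of $w$ and $T$ in a uniform, more strongly coupled mixture.

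\end{document}
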